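\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\gA}{\mathbf{A}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gL}{\mathbf{L}}
\newcommand{\Kx}{\gK[\mathbf{x}]}
\newcommand{\Lx}{\gL[\mathbf{x}]}

\title{Chains of Primes, Nullstellens\"atze\\ and Iterated Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lombardi's Nullstellensatz says that a chain of irreducible varieties
subject to given vanishing and non-vanishing conditions exists unless a
certain algebraic identity forbids it, and that one can compute either
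the chain or the identity. We give a short direct proof. The conditions
define an increasing sequence of ideals by successive saturations. If the
last ideal contains $1$, this membership is the identity. If not, the
primes are chosen one at a time, largest first, and no choice is ever
revised. The same argument proves the formal Nullstellensatz over any
ring, its constructive form over Lasker--Noether rings, and the
description of Krull dimension by pseudo-regular sequences.

\medskip
\centerline{\bf R\'esum\'e}
\smallskip
Le Nullstellensatz de Lombardi pour les cha\^{\i}nes de vari\'et\'es
irr\'eductibles re\c{c}oit ici une preuve courte, algorithme compris. Des
saturations successives fournissent soit l'identit\'e cherch\'ee, soit des
id\'eaux qui guident le choix des id\'eaux premiers, sans retour en
arri\`ere.
\end{abstract}

\noindent MSC: 13C15, 03F65, 13A15, 13E05.

\smallskip\noindent Key words: Krull dimension, Nullstellensatz,
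saturation, constructive mathematics.

\section*{Introduction}

This article gives a simpler proof of the Nullstellens\"atze of Lombardi
\cite{Lom}, including their algorithmic content. Rings are commutative,
monoids are multiplicative and contain $1$, prime ideals are proper, and
$\subset$ allows equality.

\paragraph{Krull dimension.}
The best known consequence of \cite{Lom} is that a ring has dimension at
least $\ell$ exactly when it contains elements $x_1,\dots,x_\ell$
satisfying no relation
\[
x_1^{m_1}\bigl(x_2^{m_2}(\cdots x_\ell^{m_\ell}(1+a_\ell x_\ell)\cdots
+a_2x_2)+a_1x_1\bigr)=0 .
\]
We recover this in Section~\ref{sec-dim} as a special case of what
follows.

\paragraph{The Nullstellens\"atze.}
Given subsets $J_1,U_1,\dots,J_\ell,U_\ell$ of a ring $\gA$, call a
\emph{solution} a chain of primes $P_1\subset\dots\subset P_\ell$ with
$J_i\subset P_i$ and $U_i\cap P_i=\emptyset$ for all $i$. Call a
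\emph{certificate} an identity
\[
u_1\bigl(u_2(\cdots(u_\ell+j_\ell)\cdots)+j_2\bigr)+j_1=0 \tag{$*$}
\]
with $j_i$ in the ideal generated by $J_i$ and $u_i$ in the monoid
generated by $U_i$.

\medskip\noindent{\bf Theorems \ref{th-formal} and \ref{th-constr}.}
{\it There is no solution if and only if there is a certificate. For
finite data in a Lasker--Noether ring, an algorithm returns one or the
other.}

\medskip
The geometric form is proved in Section~\ref{sec-geom}.

\medskip\noindent{\bf Theorem \ref{th-geom}.}
{\it Let $\gK$ be a subfield of a discrete algebraically closed field
$\gL$, and let the $J_i,U_i$ be finite subsets of $\gK[x_1,\dots,x_n]$.
An algorithm returns either a certificate with coefficients in $\gK$, or
generators for the ideals of irreducible varieties
$V_\ell\subset\dots\subset V_1\subset\gL^n$ such that every member of
$J_i$, and no member of $U_i$, vanishes identically on $V_i$. The two
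outcomes exclude each other.}

\paragraph{The method of saturation.}
The proofs of the general statement in \cite{Lom,CL01,CL03} go through a
simultaneous collapse theorem (a cut rule), and then through completeness
or Zorn's lemma. For the algorithm, \cite{Lom} searches a tree of minimal
primes and converts a failed search into a certificate by dynamic
evaluation.

We use neither the cut rule nor the search. We first compute ideals
$N_1\subset\dots\subset N_\ell$, where $N_i$ is obtained from $N_{i-1}$ by
adding $J_i$ and saturating with respect to $U_i$. The condition
$1\in N_\ell$ is merely a rewriting of $(*)$. The point of the proof is
that any prime containing $N_i$ can be shrunk to one which still contains
$N_i$ and avoids $U_i$. The new prime contains $N_{i-1}$, so the step can
be repeated. This one step serves for both the classical and the
constructive theorem.

Our external tools are standard: Krull's lemma in the classical case, and
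in the geometric case Hilbert's Nullstellensatz and the decomposition of a
radical into primes, both also needed in \cite{Lom}. The ideals $N_i$ have
precursors in work of Coquand and Lombardi, and short proofs of the
special case concerning dimension were already known. The historical note
at the end gives the details.

\section{Ideals attached to an increasing chain of primes}

\begin{notation}
Let $I_i$ be the ideal generated by $J_i$ and $M_i$ the monoid generated
by $U_i$. For an ideal $I$ and a monoid $M$, the \emph{saturation}
\[
(I:M)=\{x\in\gA \mid ux\in I \text{ for some } u\in M\}
\]
is an ideal containing $I$, and saturating it again by $M$ changes
nothing. Put
\[
N_0=0,\qquad N_i=(N_{i-1}+I_i\,:\,M_i)\quad(1\le i\le\ell).
\]
Thus $N_i$ contains $N_{i-1}$ and $J_i$, and $(N_i:M_i)=N_i$.
\end{notation}

\begin{lemma}\label{lem-cert}
A certificate exists if and only if $1\in N_\ell$. In that case there is
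no solution.
\end{lemma}

\begin{proof}
By definition, $x\in N_i$ means that $u_ix+j_i\in N_{i-1}$ for some
$u_i\in M_i$ and $j_i\in I_i$. Apply this $\ell$ times, starting from
$x=1$ and $i=\ell$. It turns $1\in N_\ell$ into the assertion that the
left side of $(*)$ lies in $N_0=0$ for some choice of the $u_i,j_i$.

Every solution satisfies $N_i\subset P_i$, and so $1\notin N_\ell$.
Indeed, by induction $P_i$ contains $N_{i-1}+I_i$, and it is a prime
disjoint from $M_i$.
\end{proof}

\section{Formal Nullstellens\"atze}

Recall Krull's lemma from classical mathematics: an ideal disjoint from a
monoid lies in a prime disjoint from that monoid. Lasker--Noether rings
are defined in the appendix.

\begin{lemma}\label{lem-down}
Let $N$ be an ideal, $M$ a monoid with $(N:M)=N$, and $P$ a prime
containing $N$. There is a prime $Q$ with
\[
N\subset Q\subset P,\qquad Q\cap M=\emptyset .
\]
If $\gA$ is Lasker--Noether and $N,M,P$ are finitely generated, a finitely
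generated $Q$ can be computed.
\end{lemma}

\begin{proof}
The monoid $T=\{us\mid u\in M,\ s\notin P\}$ contains $M$ and
$\gA\setminus P$. It is disjoint from $N$, since $us\in N$ would give
$s\in N\subset P$. Classically, Krull's lemma gives a prime $Q\supset N$
disjoint from $T$, as required.

In the Lasker--Noether case write $\sqrt N=Q_1\cap\dots\cap Q_r$ with
finitely generated primes $Q_k$. For each $k$, look for a generator of $M$
in $Q_k$ or a generator of $Q_k$ outside $P$. Such an element $t_k$ lies
in $Q_k\cap T$. If one were found for every $k$, a power of
$t_1\cdots t_r$ would lie in $N\cap T$. So for some $k$ there is none, and
we take $Q=Q_k$.
\end{proof}

\begin{theorem}[formal Nullstellensatz, classical mathematics]
\label{th-formal}
For arbitrary subsets $J_1,U_1,\dots,J_\ell,U_\ell$ of a ring $\gA$, the
following are equivalent.
\begin{itemize}
\item[$(a)$] No chain of primes $P_1\subset\dots\subset P_\ell$ satisfies
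$J_i\subset P_i$ and $U_i\cap P_i=\emptyset$ for all $i$.
\item[$(b)$] The identity $(*)$ holds for some $u_i\in M_i$ and
$j_i\in I_i$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-cert}, it remains to find a solution when
$1\notin N_\ell$. Choose a prime $P_{\ell+1}\supset N_\ell$. For
$i=\ell,\dots,1$, given a prime $P_{i+1}\supset N_i$,
Lemma~\ref{lem-down} provides a prime $P_i$ with
\[
N_i\subset P_i\subset P_{i+1},\qquad P_i\cap M_i=\emptyset .
\]
This prime contains $J_i$, as required, and also $N_{i-1}$, which allows
the next step.
\end{proof}

\begin{theorem}[formal Nullstellensatz, constructive mathematics]
\label{th-constr}
If $\gA$ is a Lasker--Noether ring and the $J_i,U_i$ are finite, one can
compute either a certificate or a solution made of finitely generated
primes. Hence $(a)$ and $(b)$ are constructively equivalent, with $(a)$
referring to finitely generated primes.
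\end{theorem}

\begin{proof}
We check that the preceding proof is an algorithm. Suppose that we have
generators of $I=N_{i-1}+I_i$, and let $g$ be the product of the elements
of $U_i$. Every element of $M_i$ divides a power of $g$, so $N_i$ is the
union of the increasing sequence of ideals $(I:g^m)$, which are finitely
generated by coherence. As $\gA$ is Noetherian, two consecutive terms
agree. The sequence is constant from there on, because
$(I:g^{m+1})=((I:g^m):g)$. This gives generators of $N_i$.

Now test whether $1\in N_\ell$. If so, Lemma~\ref{lem-cert} gives a
certificate. If not, take for $P_{\ell+1}$ any prime in a decomposition of
$\sqrt{N_\ell}$, and apply Lemma~\ref{lem-down} $\ell$ times as above.
\end{proof}

Over an arbitrary ring, the constructive substitute for
Theorem~\ref{th-formal} in \cite{Lom} rests on the following statement
(Lemme~2.2 there). We do not need it, but it also follows quickly from the
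ideals $N_i$.

\begin{proposition}[simultaneous collapse]
Let $t\in\gA$ and $1\le k\le\ell$. Suppose that there is a certificate
after adding $t$ to $J_k$, and another after adding $t$ to $U_k$ instead.
Then one can construct a certificate for the original data.
\end{proposition}

\begin{proof}
Let $N'_i$ and $N''_i$ be the ideals for the two modified data. They equal
$N_i$ for $i<k$. We show that for $i\ge k$, if $x\in N'_i$ and
$y\in N''_i$, then $xy\in\sqrt{N_i}$. The case $i=\ell$, $x=y=1$ is the
proposition.

For $i=k$ we have $ux\equiv at$ and $vt^my\equiv0$ modulo $N_{k-1}+I_k$,
with $u,v\in M_k$ and $a\in\gA$. Hence $u^mvx^my\equiv0$, and
$x^my\in N_k$. For $i>k$ we have $ux+j\in N'_{i-1}$ and
$vy+j'\in N''_{i-1}$, with $u,v\in M_i$ and $j,j'\in I_i$. By induction
some power $((ux+j)(vy+j'))^m$ lies in $N_{i-1}$. Hence
$(uv)^m(xy)^m\in N_{i-1}+I_i$, and $(xy)^m\in N_i$.
\end{proof}

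\section{The Nullstellensatz for chains of varieties}\label{sec-geom}

Let $\gL$ be a discrete algebraically closed field and
$\Lx=\gL[x_1,\dots,x_n]$. We use two standard results, both constructive.
\begin{itemize}
\item The ring $\Lx$ is Lasker--Noether \cite[Theorem VIII.9.6]{MRR}.
\item Hilbert's Nullstellensatz \cite[\S VIII.3]{MRR},
\cite[\S III.9]{LQ}: given a finitely generated ideal $I$ of $\Lx$ and
$g\in\Lx$, either $g\in\sqrt I$, or $I$ has a zero in $\gL^n$ at which $g$
does not vanish. Thus irreducible varieties $V\subset\gL^n$ correspond to
finitely generated primes $P$ of $\Lx$, with inclusions reversed, and
$g|_V=0$ exactly when $g\in P$.
\end{itemize}

\begin{theorem}\label{th-geom}
Let $\gK$ be a subfield of $\gL$, and let $J_1,U_1,\dots,J_\ell,U_\ell$ be
finite subsets of $\Kx$. The following are equivalent.
\begin{itemize}
\item[$(a)$] No chain of irreducible varieties
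$V_\ell\subset\dots\subset V_1\subset\gL^n$ satisfies $f|_{V_i}=0$ and
$g|_{V_i}\ne0$ for all $i$, all $f\in J_i$ and all $g\in U_i$.
\item[$(b)$] The data have a certificate $(*)$ in $\Kx$.
\end{itemize}
Moreover, one can compute either such a certificate, or finite sets of
generators for the prime ideals of such a chain of varieties.
\end{theorem}

\begin{proof}
These chains of varieties correspond to the solutions in $\Lx$. So
Theorem~\ref{th-constr}, applied to $\Lx$, gives everything once we can
turn a certificate in $\Lx$ into one in $\Kx$. Expanded, such a
certificate reads
\[
u_1\cdots u_\ell+\sum_{i=1}^{\ell}\ \sum_{f\in J_i}
a_{i,f}\,u_1\cdots u_{i-1}\,f=0,\qquad a_{i,f}\in\Lx .
\]
The $u_i$ and the $f$ already lie in $\Kx$. Keep them fixed, and regard
the finitely many coefficients of the $a_{i,f}$ as unknowns. We get a
linear system over $\gK$ which is solvable in $\gL$. Gaussian elimination
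therefore solves it in $\gK$.
\end{proof}

\begin{remark}
Geometrically, the zero set $Z_i$ of $N_i$ is the Zariski closure of the
set of points of $Z_{i-1}$ at which all members of $J_i$ vanish and no
member of $U_i$ does. If $Z_\ell$ is nonempty, take any irreducible
component of it, then any component of $Z_{\ell-1}$ containing that one,
and so on. For an example of the other outcome, take $J_1=\{xy\}$,
$U_1=\{x\}$, $J_2=\{x,y-1\}$ and $U_2=\emptyset$. Then $N_1=(y)$ and
$N_2=(1)$, which gives the certificate $x\,(1+(y-1))-xy=0$.
\end{remark}

\begin{remark}
Deciding between the two outcomes, and computing the certificate, require
neither factorization nor $\gL$. They use only that $\Kx$ is coherent,
Noetherian and strongly discrete, which holds for every discrete field
$\gK$ \cite[Theorem VIII.1.5]{MRR}.

For computing the primes, on the other hand, no proof can avoid
factorization. Let $f$ be monic of positive degree in $x_n$. Take
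$\ell=n$, $J_1=\{f\}$, $U_i=J_{i+1}=\{x_i\}$ for $i<n$, and
$U_n=\emptyset$. Then $N_i=(f,x_1,\dots,x_{i-1})$, so there is a solution.
It satisfies $0\subsetneq P_1\subsetneq\dots\subsetneq P_n$, so $P_1$ has
height one and is generated by an irreducible factor of $f$ in $\Lx$.
\end{remark}

\section{Pseudo-regular sequences and Krull dimension}\label{sec-dim}

\begin{definition}[\cite{Lom}]
A sequence $(x_1,\dots,x_\ell)$ in $\gA$ is \emph{pseudo-regular} if
\[
x_1^{m_1}\bigl(x_2^{m_2}(\cdots x_\ell^{m_\ell}(1+a_\ell x_\ell)\cdots
+a_2x_2)+a_1x_1\bigr)\ne0
\]
for all $a_i\in\gA$ and all $m_i\in\mathbb N$.
\end{definition}

\begin{theorem}\label{th-dim}
A sequence $(x_1,\dots,x_\ell)$ is pseudo-regular if and only if there are
primes $P_1\subset\dots\subset P_{\ell+1}$ with
$x_i\in P_{i+1}\setminus P_i$ for $1\le i\le\ell$. Consequently
$\dim\gA\ge\ell$ if and only if $\gA$ has a pseudo-regular sequence of
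length $\ell$. This holds classically for every ring, and constructively,
with finitely generated primes, for Lasker--Noether rings.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th-formal} or Theorem~\ref{th-constr} to chains of
$\ell+1$ primes, with $J_1=U_{\ell+1}=\emptyset$ and
$U_i=J_{i+1}=\{x_i\}$. Then $j_1=0$, $u_{\ell+1}=1$, $u_i=x_i^{m_i}$ and
$j_{i+1}=a_ix_i$, so the certificates are exactly the relations excluded
by the definition. Finally, a chain is strictly increasing exactly when
one can pick an element of each $P_{i+1}\setminus P_i$.
\end{proof}

\section*{Appendix: Lasker--Noether rings}

We follow \cite{MRR}, and existence statements are meant constructively.
A field is \emph{discrete} if each element is either zero or invertible.
A ring is
\begin{itemize}
\item \emph{strongly discrete} if membership in a finitely generated ideal
can be decided, a positive answer coming with a linear combination of the
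generators;
\item \emph{coherent} if the module of linear relations among any finite
list of elements is finitely generated;
\item \emph{Noetherian} if every increasing sequence of finitely generated
ideals has two equal consecutive terms;
\item \emph{Lasker--Noether} if it has these three properties and the
radical of each finitely generated ideal is a finite intersection of
finitely generated primes (the empty intersection being $\gA$).
\end{itemize}
In a coherent ring $(I:a)$ is finitely generated whenever $I$ is: it
consists of the first coordinates of the relations among $a$ and the
generators of $I$. Classically, the Lasker--Noether rings are just the
Noetherian rings.

\section*{Historical note}

Theorems~\ref{th-formal}--\ref{th-dim} are Lombardi's
\cite[Th\'eor\`emes 2--5]{Lom}. Coquand and Lombardi reproved the formal
Nullstellensatz, by induction on saturated chains in \cite[\S1.2]{CL01}
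and through entailment relations on distributive lattices in \cite{CL03}.
It is also set as a problem in \cite[Chapter XIII]{LQ}. For the algorithms
of Theorems~\ref{th-constr} and~\ref{th-geom}, the only earlier proof we
know is the original one.

The closest antecedent of the ideals $N_i$ is \cite[\S2.4]{CL03}, where
the collapse of a chain in a Heyting algebra is expressed by a nested
implication; decidability is discussed in \S2.5 there. The radical of
$N_\ell$ is the value of that formula in the lattice of radical ideals. In
\cite{CL03} the formula is derived after the cut rule has been proved, and
the primes come from the completeness theorem. For the data of
Theorem~\ref{th-dim}, the $N_i$ are, up to indexing, the iterated boundary
ideals of \cite[Chapter XIII]{LQ}, which go back to \cite{CLR}.
Lemma~\ref{lem-down} is a form of the textbook fact that minimal primes
consist of zero divisors. We claim none of these ingredients. What is
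added here is the use of the $N_i$ to choose the primes directly, which
removes the rest of the machinery from the general theorem and from its
algorithm.

The classical dimension criterion already has short proofs
\cite{CLR,CL05,MR}, and for that special case our gain is small. In
particular Mortini and Rupp \cite[Theorem 3.3]{MR} also apply Krull's
lemma once for each prime. They start from the smallest prime and use
monoids of nested expressions. Their argument adapts to
Theorem~\ref{th-formal}, but it does not as it stands give an algorithm,
since one would have to decide whether a prime meets one of these monoids.
Starting from the largest prime, as we do, leaves only membership tests on
generators.

\end{document}
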